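# Low-lying zeros of Maass newforms beyond $(-2,2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpoge and Miller proved, without GRH, that the one-level density of level 1 Maass form $L$-functions is orthogonal for Fourier support in $(-2,2)$, and they described this range as a natural barrier. We determine what happens just past it for Maass newforms averaged over the level. For support in $(-2-\frac1{50},2+\frac1{50})$, the one-level density at $\frac12+i\tau$ equals the Katz–Sarnak prediction plus an explicit sum over the zeros near $1+i\tau$ of $\mathrm{GL}_2$ $L$-functions of much smaller conductor. The prediction holds for some support beyond $(-2,2)$ if and only if it holds in our whole range. This in turn happens if and only if the classical zero-free disc about $1+i\tau$ can be enlarged by a factor tending to infinity, for all newforms with trivial character. That condition holds for every $\tau$ outside a set of Hausdorff dimension zero. We assume no form of GRH, but we use the recently proved zero-free half-plane for Dirichlet $L$-functions.

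**Contents.** 1. Introduction. 2. Calculating the averaged one-level density. 3. Handling the Bessel integrals. 4. Averaging sums over primes. 5. Handling the large primes. 6. Proof of Theorem 1.4. 7. Proof of Theorem 1.2.

## 1. Introduction

The zeros of an $L$-function near the central point control ranks and class numbers. The basic statistic for studying them in a family is the one-level density. We allow it to be centred at any fixed height.

**Definition 1.1.** A *test function* is a real even Schwartz function $\phi$ such that $\widehat\phi(y)=\int\phi(x)e^{-2\pi ixy}dx$ has compact support. Let $u$ be a newform of level $q$, and write the nontrivial zeros of $L(s,u)$ as $\frac12+i\gamma$ with $\gamma\in\mathbb C$. For $\tau\in\mathbb R$ put
$$D(u;\phi,\tau)=\sum_\gamma\phi\Big(\frac{(\gamma-\tau)\log q}{2\pi}\Big).$$

For newforms with trivial character, the Katz–Sarnak density conjecture [KaSa] predicts orthogonal statistics at $\tau=0$ and unitary statistics elsewhere. The average of $D(u;\phi,\tau)$ should therefore tend to
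$$\mathrm{KS}(\phi,\tau)=\widehat\phi(0)+\tfrac12\phi(0)\,1_{\tau=0}.$$

Under GRH, Iwaniec, Luo and Sarnak [ILS] proved this at $\tau=0$ for holomorphic forms and support in $(-2,2)$. Alpoge and Miller [AM] reached the same range without GRH for level 1 Maass forms. Unconditional results in the level aspect [DFS, CDFMS, Ku] also stay within $(-2,2)$.

Baluyot, Chandee and Li [BCL] averaged over the level and obtained $(-4,4)$ under GRH; see [CLM] for the families split by sign. Drappeau, Pratt and Radziwiłł [DPR] passed $(-2,2)$ unconditionally for the unitary family of Dirichlet $L$-functions. We know of no unconditional result beyond $(-2,2)$ for a family of self-dual $L$-functions over $\mathbb Q$. This paper proves one, and identifies exactly what is needed to have it at the central point.

### 1.1. Background and notation

Let $\mathcal N$ be the set of all cuspidal newforms with trivial character, holomorphic or Maass, of every level. A form $f\in\mathcal N$ has level $q_f$, Hecke eigenvalues $\lambda_f(n)$ and spectral parameter $t_f$, with $t_f=i(k-1)/2$ in weight $k$. Put
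$$T_f=2+|t_f|,\qquad C_f=q_fT_f^2.$$
Let $A_f(s)$ be $L(s,\mathrm{Ad}f)$ with the Euler factors at $p\mid q_f$ removed. Then
$$\zeta(s)A_f(s)=\sum_m r_f(m)m^{-s},\qquad r_f(m)\ge0.$$
Outside Definition 1.1, nontrivial zeros are written $\rho=\beta+i\gamma$ with $\beta,\gamma$ real. We write $\sigma=\Re s$ and $\theta=7/64$, and $p$ is always a prime.

We use the following results.

**(F1)** [OAI, Theorem 1.1] No Dirichlet $L$-function vanishes in $\sigma>7/8$. By standard arguments, $1/L(s,\chi)\ll(r(2+|s|))^\epsilon$ for $\chi$ modulo $r$ and $\sigma\ge7/8+\epsilon$, and
$$\sum_{a\le x,\ (a,m)=1}\mu(a)\ll m^\epsilon x^{7/8+\epsilon}.\tag{1.1}$$

**(F2)** [KiSa] The Satake parameters of $f$ at $p$ have modulus at most $p^\theta$, and $|\Im t_f|\le\theta$ for Maass forms. Also $C_f^{-\epsilon}\ll A_f(1)\ll C_f^\epsilon$ [HL, Iw]. The convexity bound holds for $L(s,f)$ and $L(s,f\times f')$ [Li].

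**(F3)** There is an absolute $c>0$ such that $L(s,f)\ne0$ for $\sigma\ge1-c/\log(C_f(2+|\Im s|))$, and $L(s,\mathrm{Ad}f)\neq0$ for $|s-1|\le c/\log C_f$. This is the classical region [IK, Theorem 5.10], applied to $f$ and to the cuspidal constituents of $\mathrm{Ad}f$ [GJ]; exceptional zeros are excluded by [HR], [Ba] and (F1). For $r\le2$, the function $L(s,f)$ has $O(1+r\log(C_f(2+|t|)))$ zeros within distance $r$ of $1+it$ [ST].

**(F4)** [DI, Theorem 2, with (F2)] For each $q$,
$$\sum_{q_f=q,\ C_f\le Y}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2\ll(YN)^\epsilon(Y+N)\sum_n|a_n|^2 .$$
In particular there are $O(Y^{1+\epsilon})$ such forms of each level, and $O(Y^{2+\epsilon})$ in all.

**(F5)** [BTZ] There is an absolute $B$ such that, for $\frac12\le\sigma\le1$ and $Y,T\ge2$, the number of pairs $(f,\rho)$ with $C_f\le Y$, $L(\rho,f)=0$, $\beta\ge\sigma$ and $|\gamma|\le T$ is $O((YT)^{B(1-\sigma)})$.

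### 1.2. Main results

Fix an even function $h$, holomorphic in $|\Im t|\le3$ and $O_A(e^{-A|t|})$ there for every $A$. We require that $h$ vanish at $\pm\frac i2,\pm\frac{3i}2,\pm\frac{5i}2$ and be positive on $\mathbb R\cup i[-\theta,\theta]$. An example is
$$h(t)=e^{-t^2}(t^2+\tfrac14)(t^2+\tfrac94)(t^2+\tfrac{25}4).$$
Fix also a smooth $\Psi\ge0$, supported in $[1,\frac{11}{10}]$, with integral $1$. Write $\mathcal L=\log Q$.

Let $\omega(u)$ be the harmonic weight of $u$ in the Kuznetsov formula (see Section 2). We define $\mathcal D_Q(\phi,\tau)$ to be the average of $D(u;\phi,\tau)$ over all Maass newforms $u\in\mathcal N$, with weights
$$\frac1{q_u}\Psi\Big(\frac{\log q_u}{\mathcal L}\Big)\,h(t_u)\,\omega(u).$$
The set of *exceptional heights* is
$$\mathcal E=\Big\{\tau\in\mathbb R:\ \liminf_{f\in\mathcal N,\ C_f\to\infty}\ \min_{L(\rho,f)=0}|1+i\tau-\rho|\,\log C_f<\infty\Big\}.$$
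The lower limit is positive by (F3), and GRH implies that $\mathcal E$ is empty. Put $\eta_0=2+\frac1{50}$.

**Theorem 1.2.** *Let $\tau\in\mathbb R$.*

1. *If $\tau\notin\mathcal E$, then $\mathcal D_Q(\phi,\tau)\to\mathrm{KS}(\phi,\tau)$ as $Q\to\infty$ whenever $\operatorname{supp}\widehat\phi\subset(-\eta_0,\eta_0)$.*
2. *If $\tau\in\mathcal E$, then for every $\eta>2$ this convergence fails for some $\phi$ with $\operatorname{supp}\widehat\phi\subset(-\eta,\eta)$.*
3. *The set $\mathcal E$ has Hausdorff dimension zero.*
4. *There are absolute $c,\delta_0>0$ such that, for every $\tau$, every $0<\delta\le\delta_0$ and every $\phi$ with $\operatorname{supp}\widehat\phi\subset(-2-\delta,2+\delta)$,*
$$\limsup_{Q\to\infty}|\mathcal D_Q(\phi,\tau)-\mathrm{KS}(\phi,\tau)|\le e^{-c/\delta}\,\|\widehat\phi\|_\infty .$$

Since $\mathcal D_Q$ is a convex combination of averages over single levels, part (2) has the following consequence.

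**Corollary 1.3.** *Suppose there is an $\eta>2$ such that the average of $D(u;\phi,0)$ over Maass newforms of level $q$, with weights $h(t_u)\omega(u)$, tends to $\mathrm{KS}(\phi,0)$ as $q\to\infty$ whenever $\operatorname{supp}\widehat\phi\subset(-\eta,\eta)$. Then for every $A$, only finitely many $f\in\mathcal N$ have a zero in the disc $|s-1|\le A/\log C_f$.*

So any extension of the support would improve the de la Vallée Poussin region at $s=1$ for all newforms with trivial character, including those attached to elliptic curves.

We deduce Theorem 1.2 from a formula. For $f\in\mathcal N$ and a zero $\rho$ of $L(s,f)$, define a positive measure and a rescaled zero by
$$\nu_f=\frac1{\mathcal L\,A_f(1)}\sum_{m\ge1}\frac{r_f(m)}m\,\delta_{\log(mC_f)/\mathcal L},\qquad z_\rho=(\rho-1-i\tau)\mathcal L .$$

**Theorem 1.4.** *Fix $\tau$, and let $\operatorname{supp}\widehat\phi\subset(-\eta_0,\eta_0)$. As $Q\to\infty$,*
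$$\mathcal D_Q(\phi,\tau)=\mathrm{KS}(\phi,\tau)-2\Re\sum_{f\in\mathcal N}\sum_{L(\rho,f)=0}\iint\Psi(x)\,\widehat\phi\Big(2+\frac{2v}x\Big)e^{2(x+v)z_\rho}\,\frac{dx}x\,d\nu_f(v)+o(1).\tag{1.2}$$

Only forms with $C_f\le Q^{0.011}$ occur in (1.2), and none occur if the support lies in $[-2,2]$.

**Remark 1.5.** We do not prove that $0\notin\mathcal E$. At the central point we therefore obtain a formula, an equivalence and the bound (4), but not the conjectured limit itself. We also do not extend the support for the level 1 family of [AM], because the average over the level is essential here. All our results depend on (F1), which is taken from a recent preprint.

**Remark 1.6.** The theorems also hold for holomorphic newforms of a fixed even weight $k\ge6$. One replaces (2.1) by the Petersson formula, for which $h_0=(k-1)/\pi^2$ and $H=2\pi i^kh_0J_{k-1}$, and takes $\mu=k-1$ in Section 3.

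Links between larger support and other arithmetic problems have been found before. In [ILS] the support is related to Landau–Siegel zeros and to exponential sums over primes. Fouvry and Iwaniec [FI] relate it, for dihedral forms, to primes with prescribed splitting.

### 1.3. Outline of proof

The explicit formula reduces the problem to averaging $\lambda_u(p)$. We apply the Kuznetsov formula at level $q$, and then apply it in reverse at the complementary level. This switch is the main idea of [BCL], and it goes back to [DI].

In [BCL] the resulting sums over primes are bounded using GRH. Without GRH, a single form of small level could outweigh the main term by a power of $q$. We therefore compute the weight of each dual form $f$. The newform sieve cancels the dangerous part of this weight. What remains comes from a pole produced by the resonance of two Bessel functions. Roughly, each $f$ contributes $-\frac12\lambda_f(p)p^{-1/2}$ to the average of $\lambda_u(p)$ once $p>(qC_f)^2$.

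Zero density estimates, one of them log-free, allow us to sum over $f$, and this gives (1.2). For the converse we pass to a scaling limit. There the positivity of $\nu_f$ shows that the terms of (1.2) cannot cancel for every $\phi$.

## 2. Calculating the averaged one-level density

We normalize the Fourier coefficients of a Maass form, and of a form of weight $k$, by
$$g(z)=\sqrt{y\cosh\pi t}\sum_{n\ne0}a_g(n)K_{it}(2\pi|n|y)e^{2\pi inx},\qquad g(z)=\sqrt{\frac{\pi^2(4\pi)^{k-1}}{\Gamma(k)}}\sum_{n\ge1}a_g(n)n^{\frac{k-1}2}e^{2\pi inz}.$$
If $q_f\mid N$, put $\omega_N(f;m)=\sum_g\overline{a_g(m)}a_g(1)$. Here $g$ runs over an orthonormal basis, on $\Gamma_0(N)$, of the span of the forms $f(dz)$ with $d\mid N/q_f$. If $q_f\nmid N$, put $\omega_N(f;m)=0$. The harmonic weight is $\omega(f)=\omega_{q_f}(f;1)$. Set
$$\Delta_N(m,n)=\sum_{f\text{ Maass}}h(t_f)\,\omega_N(f;m)\lambda_f(n),\qquad\Delta_q^*(n)=\sum_{f\text{ Maass},\ q_f=q}h(t_f)\,\omega(f)\lambda_f(n).$$

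We need both forms of the Kuznetsov formula [IK, Theorems 16.3 and 16.5]. Let $(n,N)=1$. The first form is
$$\Delta_N(m,n)+\mathrm{Eis}=h_0\,1_{m=n}+\sum_{N\mid c}\frac{S(m,n;c)}cH\Big(\frac{4\pi\sqrt{mn}}c\Big),\tag{2.1}$$
where
$$h_0=\frac1{\pi^2}\int_{\mathbb R}rh(r)\tanh(\pi r)\,dr,\qquad H(x)=\frac{2i}\pi\int_{\mathbb R}J_{2ir}(x)\frac{rh(r)}{\cosh\pi r}\,dr .$$
The second holds for $F\in C^2[0,\infty)$ with $F(0)=0$ and $F,F',F''\ll(1+x)^{-5/2}$:
$$\sum_{N\mid c}\frac{S(m,n;c)}cF\Big(\frac{4\pi\sqrt{mn}}c\Big)=\sum_{f\in\mathcal N}\omega_N(f;m)\lambda_f(n)\int_0^\infty F(x)\mathcal B_f(x)\frac{dx}x+\mathrm{Eis}.\tag{2.2}$$
Here $\mathcal B_f=\pi i^kJ_{k-1}$ in weight $k$. For a Maass form, $\mathcal B_f=\mathcal B_{t_f}$, where
$$\mathcal B_t=\frac{\pi i}{2\sinh\pi t}(J_{2it}-J_{-2it}).$$
The terms Eis are described after the next lemma.

**Lemma 2.1.** *We have $\omega_N(f;m)=\frac2{A_f(1)}\prod_pw_{v_p(N)}(v_p(m))$, with the following local factors. Let $j=v_p(q_f)$, let $\Lambda(s)$ be the Euler factor of $A_f(s)$ at $p$, and put $\Lambda=\Lambda(1)$. Then $w_k=0$ for $k<j$. For $k\ge j$,*
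$$w_0(i)=\lambda_f(p^i),\qquad w_k(i)=\Lambda p^{-k}1_{i=0}\quad(k\ge2),$$
$$w_1(i)=\frac{\Lambda(1-p^{-2})}p\Big(\lambda_f(p^i)-1_{j=0}\frac p{p+1}\lambda_f(p)\lambda_f(p^{i-1})\Big),$$
*where $\lambda_f(p^{-1})=0$. In particular,*
$$\omega_N(f;m)\ll(NmC_f)^\epsilon\,m^\theta N^{-1}.\tag{2.3}$$

*Proof.* The Rankin–Selberg method gives
$$\langle g,g'\rangle=\tfrac12\zeta(2)N\prod_{p\mid N}(1+p^{-1})\ \operatorname*{Res}_{s=1}\sum_{n\geq1}a_g(n)\overline{a_{g'}(n)}n^{-s}.$$
On the span of the $f(dz)$, this equals $\frac12NA_f(1)\prod_{p\mid N}\Lambda^{-1}$ times a product over $p\mid N$ of local inner products $\sum_{i\ge0}W(i)\overline{W'(i)}p^{-i}$.

If $p^k\|N$, the local space is spanned by $W,SW,\dots,S^{k-j}W$. Here $W(i)=\lambda_f(p^i)$ and $S$ is the right shift. Hence for $k\ge1$, the function $w_k$ is $\Lambda p^{-k}$ times the orthogonal projection of $1_{i=0}$ onto this space.

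If $k\ge2$, the Hecke relation shows that $1_{i=0}$ lies in the space. If $k=j=1$, then $\|W\|^2=(1-p^{-2})^{-1}$. If $k=1$ and $j=0$, then
$$\|W\|^2=p\|SW\|^2=(1+p^{-1})\Lambda,\qquad\langle W,SW\rangle=\frac{\lambda_f(p)}{p+1}\|W\|^2.$$
These values give the stated projections, and (2.3) follows from (F2). ∎

The terms Eis are sums over primitive characters $\chi$ modulo $r$, with $r^2\mid N$, of integrals over $t\in\mathbb R$. The integrand has the same shape as the term of a Maass newform of level $r^2$, with parameter $t$ and eigenvalues $\chi(p)p^{it}+\bar\chi(p)p^{-it}$. Its weight is given by Lemma 2.1, with $A_f(1)$ replaced by a constant multiple of
$$\frac{\varphi(r)}rL(1+2it,\chi^2)L(1-2it,\bar\chi^2);$$
see [Yo] or [MV, §2.2]. So (2.3) holds for these weights too. The number of characters is at most $\mathfrak r(N)=\sum_{r^2\mid N}r$, and $\sum_{N\le x}\mathfrak r(N)\ll x\log2x$.

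We next sieve out the oldforms. The following is a version of the formulas in [ILS] and [Pe]. Write $\ell_0$ for the radical of $\ell$, and put
$$\alpha(a,b,\ell)=\frac{\mu(ab\ell_0)}{ab^3\ell_0\ell}\prod_{p\mid b}(1-p^{-2})^{-1}.$$

**Lemma 2.2.** *For $(n,q)=1$,*
$$\Delta^*_q(n)=\sum_{\substack{ab^2\ell_0d=q\\(d,b\ell)=1}}\alpha(a,b,\ell)\,\Delta_{bd}(\ell^2,n).$$

*Proof.* The weight of $f$ on the right factors over the primes. Write $w_k=w_k(0)$. The factor at $p^k\|q$ is
$$w_1-\frac1p\sum_{i\ge0}\frac{w_0(2i)}{p^i}\quad(k=1),\qquad w_2-\frac{w_1}p-\frac{w_1}{p(p^2-1)}\quad(k=2),\qquad w_k-\frac{w_{k-1}}p\quad(k\ge3).$$
When $j=0$ we have $\sum_i\lambda_f(p^{2i})p^{-i}=\Lambda(1-p^{-2})$. By Lemma 2.1, each of the three expressions therefore equals $w_k1_{j=k}$. ∎

Let $\mathfrak s(q)$ be the sum of the coefficients $\alpha(a,b,1)$ in Lemma 2.2. Then $\sum_{q\le x}\mathfrak s(q)=\mathfrak Sx+O(\log2x)$, where
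$$\mathfrak S=\sum_{a,b}\frac{\alpha(a,b,1)}{ab^2}\,\frac{\varphi(b)}b=\prod_p\Big(1-\frac1{p^2}-\frac1{p^4(p+1)}\Big)>0.$$
Choose a smooth function $\xi$ that vanishes on $(-\infty,\frac54]$ and equals $1$ on $[\frac{13}{10},\infty)$. Define
$$G(x,y)=\frac{\Psi(x)}x\,\widehat\phi\Big(\frac yx\Big)\xi\Big(\frac yx\Big),\qquad\Sigma=\frac1{\mathcal L^2}\sum_q\frac1q\sum_p\frac{\log p}{p^{1/2+i\tau}}\,G\Big(\frac{\log q}{\mathcal L},\frac{\log p}{\mathcal L}\Big)\Delta_q^*(p).$$

**Lemma 2.3.** *We have*
$$\mathcal D_Q(\phi,\tau)=\mathrm{KS}(\phi,\tau)-\Big(\frac2{h_0\mathfrak S}+o(1)\Big)\Re\Sigma+o(1).$$

*Proof.* Insert (2.1) into Lemma 2.2. Weil's bound and the estimate $H(x)\ll\min(x^5,1)$ from Proposition 3.1 give, for $(n,q)=1$,
$$\Delta^*_q(n)=1_{n=1}\,h_0\,\mathfrak s(q)+O\big((qn)^\epsilon q^{-1}(n^{1/4}+\mathfrak r(q))\big).\tag{2.4}$$
So the total mass of the family is asymptotic to $h_0\mathfrak S\mathcal L$.

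Write $-L'/L(s,u)=\sum\Lambda_u(n)n^{-s}$. The explicit formula reads
$$D(u;\phi,\tau)=\widehat\phi(0)-\frac2{\log q}\sum_n\frac{\Lambda_u(n)}{\sqrt n}\cos(\tau\log n)\,\widehat\phi\Big(\frac{\log n}{\log q}\Big)+O\Big(\frac{\log T_u}{\log q}\Big).$$
The error term has average $o(1)$, by (2.4) applied to $(1+t^2)h(t)$. Cubes and higher powers of primes contribute $o(1)$ by (F2). So do the primes dividing $q$, at which $|\lambda_u(p)|\le p^{-1/2}$.

For $p\nmid q$ we have $\Lambda_u(p^2)=(\lambda_u(p^2)-1)\log p$. By the prime number theorem, the term $-1$ contributes $\frac12\phi(0)1_{\tau=0}+o(1)$. By (2.4), the terms $\lambda_u(p^2)$ have average $o(1)$, as do the terms $\lambda_u(p)$ with $p\le q^{13/10}$. The remaining terms form $\Sigma$. ∎

## 3. Handling the Bessel integrals

In this section we compute the transform of $x^sH(x)$ that occurs in (2.2). Its residue at $s=1$ is the same for every dual form.

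**Proposition 3.1.** *For $j\le2$ we have $H^{(j)}(x)\ll\min(x^{5-j},x^{-1/2})$. Let $\mathcal B$ be either $\mathcal B_t$ with $|\Im t|\le\frac18$, or $\pi i^kJ_{k-1}$ with $t=i(k-1)/2$. Put $T=2+|t|$. For $-2\le\sigma<1$,*
$$\int_0^\infty H(x)\mathcal B(x)x^{s-1}dx=\frac{T^{2s-2}R(s)}{1-s}.$$
*Here $R$ is holomorphic in $-2\le\sigma\le\frac32$, satisfies $R(s)\ll(1+|s|)^{O(1)}$ there uniformly in $t$, and has $R(1)=2\pi h_0$.*

*Proof.* The zeros of $h$ allow us to move the integral defining $H$ to $\Im r=-\frac52$. This writes $H$ as an integral of $J_\mu$ over $\mu=2ir$ with $\Re\mu=5$, against a weight that decays faster than any exponential. Factors $e^{O(|\mu|)}$ are therefore harmless, and we suppress them. The first assertion now follows from the standard bounds for $J_\mu$.

The Weber–Schafheitlin formula [Wa, §13.41] states that
$$\int_0^\infty J_\mu J_\nu\,x^{s-1}dx=\frac{2^{s-1}\,\Gamma(1-s)\,\Gamma(\frac{\mu+\nu+s}2)}{\Gamma(1+\frac{\mu+\nu-s}2)\,\Gamma(1+\frac{\mu-\nu-s}2)\,\Gamma(1+\frac{\nu-\mu-s}2)}.\tag{3.1}$$
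For $\Re\nu\ge-\frac14$, its only pole in our strip is at $s=1$. Put $y=\Im s$.

First let $\nu=2it$. By Stirling's formula, the powers of $T$ in (3.1) combine to $T^{2\sigma-2}$, up to a factor $(1+|y|)^{O(1)}$. The exponential factors combine to
$$\exp\big(-\tfrac\pi2|y|+\pi|\Re t-\tfrac y2|\big)\le e^{\pi|t|}.$$
The same holds for $\nu=-2it$. Dividing by $\sinh\pi t$ gives the bound for $R$ when $|t|\ge\frac18$. For smaller $t$ it follows from the maximum principle in $t$.

Now let $\nu=k-1$. Bounded $k$ are covered by the same calculation. For large $k$, the reflection formula turns (3.1) into
$$\frac{2^{s-1}}\pi\,\Gamma(1-s)\sin\Big(\pi\frac{\nu-\mu+s}2\Big)\prod_\pm\frac{\Gamma(\frac{\nu\pm\mu+s}2)}{\Gamma(1+\frac{\nu\pm\mu-s}2)}.$$
Each quotient is $O(|\nu+iy|^{\sigma-1})$, and the decay of $\Gamma(1-s)$ cancels the growth of the sine. This gives the bound for $R$.

Finally, as $s\to1$, the product of $1-s$ and (3.1) tends to $\pi^{-1}\cos\frac\pi2(\mu-\nu)$. For either kind of kernel it follows that
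$$(1-s)\int_0^\infty J_\mu\,\mathcal B\,x^{s-1}dx\to-\sin\frac{\pi\mu}2=-i\sinh\pi r.$$
Hence $R(1)=\frac2\pi\int rh(r)\tanh(\pi r)\,dr=2\pi h_0$. ∎

We write $R_f$ for the function $R$ attached to $\mathcal B_f$.

## 4. Averaging sums over primes

The next proposition replaces GRH. Let $\mathcal Z(\sigma,Y,T)$ be the set of $f\in\mathcal N$ with $C_f\le Y$ that have a zero with $\beta\ge\sigma$ and $|\gamma|\le T$.

**Proposition 4.1.** *Let $Y,T\ge2$.*

*(a) For $\frac23\le\sigma\le1$, the set $\mathcal Z(\sigma,Y,T)$ contains $O(T^{O_\epsilon(1)}Y^{3(1-\sigma)+\epsilon})$ forms of each level.*

*(b) For $0\le\sigma\le1$, we have $\#\mathcal Z(\sigma,Y,T)\ll T^{300}Y^{100(1-\sigma)}$.*

Both proofs use classical methods. Part (b) follows Selberg's approach, as in [Ju, KM], with sieve weights depending on the form, as in [BTZ]. We include it because the exponent in (F5) is too large for our range.

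In both proofs, $V_0$ is a smooth function that equals $1$ on $[0,1]$ and vanishes beyond $2$. For each $f$ counted, we fix one zero $\rho_f$ of the stated kind.

*Proof of (a).* By (F4) we may assume that $T\le Y^\epsilon$ and that $Y$ is large. Put $M=Y^\epsilon$ and $X=Y^{3/4+9\epsilon}$. Write $1/L(s,f)=\sum\mu_f(n)n^{-s}$, and put
$$c_f(n)=\sum_{d\mid n,\ d\le M}\mu_f(d)\lambda_f(n/d).$$
Then $c_f(1)=1$, and $c_f(n)=0$ for $1<n\le M$.

Apply Mellin inversion, and move the argument of $L(s,f)$ to real part $0$. There is no residue, since $L(\rho_f,f)=0$. By convexity,
$$\sum_nc_f(n)n^{-\rho_f}V_0(n/X)\ll(YT^2)^{1/2+\epsilon}M^2X^{-2/3}=o(1).$$
So some dyadic block $D_f(s)=\sum_{N<n\le2N}c_f(n)V_0(n/X)n^{-s}$, with $M\le N\le2X$, satisfies $|D_f(\rho_f)|\gg1/\log Y$. We may fix $N$ at the cost of a factor $\log Y$. Let $k\ge2$ be minimal with $N^k\ge Y$. Then $k\ll_\epsilon1$ and $N^k\le Y^{3/2+O(\epsilon)}$.

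At a fixed level, the Hecke relations give
$$D_f(s)^k=\sum_{N^k<me^2\le(2N)^k}c(m,e)\,\lambda_f(m)\,(me^2)^{-s},$$
where $c(m,e)\ll Y^\epsilon$ does not depend on $f$. Apply (F4) for each $e$, and use Minkowski's inequality. For $\Re s\ge\sigma-1/\log Y$ we get
$$\sum_f|D_f(s)|^{2k}\ll Y^{O(\epsilon)}N^{2k(1-\sigma)}.$$
Now $|D_f(\rho_f)|^{2k}$ is at most the mean of $|D_f|^{2k}$ over the disc of radius $1/\log Y$ about $\rho_f$. Integrating the last display over a rectangle containing all these discs proves (a). ∎

*Proof of (b).* By (F4) we may assume that $T\le Y^{1/100}$, that $\sigma\ge0.97$ and that $Y$ is large. Put
$$D=Y^3,\qquad M=Y^{24},\qquad X=Y^{50},\qquad\lambda^\flat_f(n)=\mu(n)^2\lambda_f(n)1_{(n,q_f)=1}.$$
For squarefree $k$, comparing Euler products gives
$$\sum_{k\mid n}\frac{\lambda_f^\flat(n)}{n^s}=L(s,f)E_1(s),\qquad\sum_{k\mid n}\frac{\lambda^\flat_f(n)\lambda^\flat_{f'}(n)}{n^s}=L(s,f\times f')E_2(s).\tag{4.1}$$
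Since $4\theta-\frac32<-1$, each $E_i$ is holomorphic and $O((kY)^\epsilon k^{i\theta-\Re s})$ for $\Re s\ge\frac34$. On the line $\Re s=\frac34$, the two $L$-functions are $O((Y|s|^2)^{1/8+\epsilon})$ and $O((Y|s|)^{1/2+\epsilon})$ respectively. We evaluate each smooth sum below by moving to this line.

The second series in (4.1) has a pole only if $f=f'$. Its residue is then $\varrho_fg(k)$, where $\varrho_f\gg Y^{-\epsilon}$ by (F2), and $g$ is multiplicative with
$$g(p)=\frac{\lambda_f^\flat(p)^2}{p+\lambda_f^\flat(p)^2}.$$
Summing smooth dyadic blocks between $Y^{5/2}$ and $D$ gives
$$G_f:=\sum_{n\le D}\lambda_f^\flat(n)^2/n\gg\varrho_f\log Y.$$
Selberg's sieve supplies real numbers $\xi_d$, for squarefree $d\le D$, with $\xi_1=1$, $|\xi_d|\le1$ and $\sum\xi_d\xi_{d'}g([d,d'])=1/G_f$. Put $\psi_f(n)=\sum_{d\mid n}\xi_d$.

Also put
$$b(n)=\sum_{e\mid n,\ e\le MY}\mu(e)\min\Big(1,\frac{\log(MY/e)}{\log Y}\Big).$$
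Then $b(1)=1$, and $b(n)=0$ for $1<n\le M$. The Barban–Vehov estimate [Gr] gives $\sum_{1<n\le x}b(n)^2\ll x/\log Y$.

Since $L(\rho_f,f)=0$, the first formula in (4.1) gives
$$\sum_n\lambda_f^\flat(n)\psi_f(n)b(n)n^{-\rho_f}V_0(n/X)\ll Y^{1/7}(DMY)^{1/4+\theta+\epsilon}X^{-0.22}=o(1).\tag{4.2}$$
Let $W\ge0$ be a smooth cutoff, equal to $1$ on $[M,2X]$ and supported in $[M/2,4X]$. Define vectors
$$\mathbf x_f(n)=\lambda_f^\flat(n)\psi_f(n)\,n^{\sigma-1/2-\rho_f}W(n)^{1/2},\qquad\mathbf y(n)=b(n)\,n^{1/2-\sigma}V_0(n/X)1_{n>M}.$$
By (4.2), $\langle\mathbf x_f,\mathbf y\rangle=-1+o(1)$. We also have $\|\mathbf y\|^2\ll X^{2(1-\sigma)}$.

For $f\ne f'$, the second formula in (4.1) gives
$$\langle\mathbf x_f,\mathbf x_{f'}\rangle\ll Y^{0.51}D^{2(1/4+2\theta)+\epsilon}M^{-1/4}\ll Y^{-5/2}.$$
For $f=f'$ it gives
$$\|\mathbf x_f\|^2\le\sum_n\frac{\lambda_f^\flat(n)^2\psi_f(n)^2W(n)}n\ll\frac{\varrho_f\log Y}{G_f}+1\ll1.$$
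The Gram matrix of the $\mathbf x_f$ therefore has bounded row sums. Hence
$$\#\mathcal Z(\sigma,Y,T)\ll\sum_f|\langle\mathbf x_f,\mathbf y\rangle|^2\ll\|\mathbf y\|^2\ll Y^{100(1-\sigma)}.\qquad∎$$

**Corollary 4.2.** *Let $v_f$ be smooth functions supported in $[\frac12,2]$, with derivatives bounded uniformly in $f$. For $2\le P\le P_1$ put*
$$S_f=\sum_p\frac{\lambda_f(p)\log p}{\sqrt p}\,v_f(p/P).$$
*Then*
$$\sum_{q_f=q,\ C_f\le Y}|S_f|\ll(P_1Y)^\epsilon\big(P_1^{1/2}+YP_1^{1/6}\big),\tag{4.3}$$
$$\sum_{C_f\le Y}|S_f|\ll(P_1Y)^\epsilon\Big(P_1^{1/2}+P_1^{1/2}(Y^{100}/P_1)^{1/97}+Y^2P_1^{1/6}\Big).\tag{4.4}$$
*The implied constants depend on finitely many derivatives of the $v_f$.*

*Proof.* The explicit formula and (F2) give
$$S_f\ll_AP_1^{1/6}\log C_f+\sum_{\beta\ge2/3}P_1^{\beta-1/2}(1+|\gamma|)^{-A}.$$
Then (4.3) follows from Proposition 4.1(a).

For (4.4), put $x=1-\sigma$. Apart from factors $Y^\epsilon$ and powers of $T$, we have $\#\mathcal Z\ll\min(Y^{1+3x},Y^{100x})$. The product of this bound with $P_1^{1/2-x}$ attains its maximum on $[0,\frac13]$ at one of $x=0,\frac1{97},\frac13$. ∎

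**Corollary 4.3.** *For fixed $\tau$,*
$$\sum_{C_f\le Q^{0.012}}\ \sum_{L(\rho,f)=0}e^{\frac54\Re z_\rho}(1+|z_\rho|)^{-400}\ll1.$$

*Proof.* Consider first the zeros with $|\gamma-\tau|\le1$. For each $f$, the sum of $(1+|z_\rho|)^{-3}$ over these zeros is $O(1)$, by (F3). By Proposition 4.1(b), only $O(e^{6\lambda/5})$ forms have such a zero with $\Re z_\rho\ge-\lambda$. Since $\frac65<\frac54$, these zeros contribute $O(1)$.

In a range $T<|\gamma-\tau|\le2T$ with $T\geq1$, each form has $O(T^2\mathcal L)$ zeros, and the count of forms grows by a factor $O(T^{300})$. The factor $(T\mathcal L)^{-400}$ absorbs both. ∎

## 5. Handling the large primes

The aim of this section is Proposition 5.2, which expresses a dyadic piece of $\Sigma$ as a short sum over dual forms.

### 5.1. Calculating the weight of a dual form

For $\sigma<0$, and $b$ squarefree and coprime to $\ell$, put
$$\mathcal W_f(s;b,\ell)=\sum_{e\mid b\ell}\mu(e)e^{-s}\sum_{be\mid N}N^s\omega_N(f;\ell^2).$$

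**Lemma 5.1.** *We have*
$$\mathcal W_f(s;b,\ell)=2\zeta(1-s)\,q_f^{s-1}\,\frac{A_f(2-s)}{A_f(1)}\,E_f(s;b,\ell).$$
*The function $E_f$ is holomorphic in $-2\le\sigma\le\frac{11}{10}$. Uniformly in $f$,*
$$E_f(s;b,\ell)\ll(b\ell)^\epsilon\ell^{2\theta}(b\ell_0)^{\max(0,-\sigma,2\sigma-2)},\qquad E_f(1;b,\ell)=1_{\ell=1}\frac{\varphi(b)}b .$$

*Proof.* Use Lemma 2.1, and put $y=p^{s-1}$. The Euler factor of $E_f$ is $(1-y)y^{-j}Z_p/\Lambda(2-s)$, where $Z_p$ is the local sum over $e$ and $N$.

If $p\nmid b\ell$, then $Z_p=\sum_kp^{ks}w_k(0)$. For $j=0$, $j=1$ and $j\ge2$ respectively, the Euler factor is
$$\frac{1+(\Lambda-1)y-\Lambda p^{-2}y(1-y)}{\Lambda(2-s)},\qquad1-p^{-2}(1-y),\qquad1.$$
In the first of these, the terms $\lambda_f(p^2)y/p$ in the numerator and denominator cancel. So each factor is $1+O(p^{-2+4\theta+1/5})$, and each equals $1$ at $s=1$.

If $p\mid b$, then
$$Z_p=p^sw_1(0)+(1-p^{-s})\Lambda\frac{y^{\max(2,j)}}{1-y}.$$
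If $p\mid\ell$ and $i=v_p(\ell^2)$, then
$$Z_p=w_0(i)+(1-p^{-s})p^sw_1(i).$$
In both cases the Euler factor is $O\big((i+1)p^{i\theta}(1+p^{-\sigma})\max(1,|y|)^2\big)$, with $i=0$ when $p\mid b$. At $s=1$ it equals $1-p^{-1}$ in the first case and $0$ in the second. ∎

Put $\mathfrak m=ab^3\ell_0^2\ell$, and define
$$E_f^Z(s)=\sum_{\mathfrak m\le Z}\frac{\alpha(a,b,\ell)}{(ab^2\ell_0\ell)^s}E_f(s;b,\ell).$$
On $\sigma=-2$, Lemma 5.1 gives $E^Z_f\ll Z^{2+\epsilon}$.

For $\sigma\ge-\frac1{16}$ we sum over $a$ using (1.1). We also use the fact that
$$\sum_{b,\ell}\frac{(b^3\ell_0^2\ell)^{1/8+\epsilon}}{b^3\ell_0\ell^{1-2\theta}}<\infty.\tag{5.1}$$
It follows that $E_f^Z$ has a limit $E_f^\infty$ as $Z\to\infty$. This limit is $\zeta(1+s)^{-1}$ times a uniformly bounded holomorphic function on $-\frac1{16}\le\sigma\le\frac{11}{10}$. Moreover,
$$E_f^\infty(1)=\mathfrak S,\qquad E_f^Z(s)-E_f^\infty(s)\ll(1+|s|)Z^{-1/16+\epsilon}\quad(\sigma=-\tfrac1{16}).\tag{5.2}$$

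For $Z\le\infty$ define
$$\kappa^Z_f(s)=2(4\pi)^{-s}\,\frac{R_f(s)}{1-s}\,\zeta(1-s)\,E^Z_f(s)\,C_f^{s-1}\frac{A_f(2-s)}{A_f(1)}.$$
When $Z=\infty$, the factor $\zeta(1+s)^{-1}$ removes the pole at $s=0$. This is the cancellation mentioned in Section 1.3. We may therefore write
$$\kappa_f^\infty(s)=\mathcal J_f(s)\,C_f^{s-1}\,\frac{\zeta(2-s)A_f(2-s)}{A_f(1)}.\tag{5.3}$$
By (F1), $\mathcal J_f$ is holomorphic and $\ll(1+|s|)^{O(1)}$ in $-\frac1{16}\le\sigma\le\frac{11}{10}$, uniformly in $f$. Since $\zeta(0)=-\frac12$, Proposition 3.1 and (5.2) give
$$\mathcal J_f(1)=-\tfrac12h_0\mathfrak S.\tag{5.4}$$

### 5.2. Switching the level

**Proposition 5.2.** *Let $U^{6/5}\le P\le U^{\eta_0}$ and $U^{1/95}\le Y\le U^{1/80}$. Let $V$ be smooth and supported in $[\frac12,2]^2$. Put $g_p(y)=U^{-1}V(y/U,p/P)$, and let $\widetilde g_p$ be its Mellin transform. For an absolute $\delta>0$,*
$$\sum_p\frac{\log p}{\sqrt p}\sum_qg_p(q)\Delta_q^*(p)=\sum_{C_f\le Y}\sum_p\frac{\lambda_f(p)\log p}{\sqrt p}\int_{(1/2)}\widetilde g_p(s)\,p^{-s/2}\kappa_f^\infty(s)\frac{ds}{2\pi i}+O(U^{-\delta}).$$
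*The implied constant depends on finitely many derivatives of $V$.*

*Proof.* Put
$$K=U^{1/100},\qquad P_1=(KU)^2=U^{\eta_0},\qquad Z=U^{5/8}.$$
We omit factors $U^\epsilon$ and $C_f^\epsilon$ from the estimates. Since $p>q$, Lemma 2.2 applies. We split its terms according to the size of $\mathfrak m$.

*Step 1: the terms with $\mathfrak m>Z$.* In these terms a Maass form $f$ has weight $h(t_f)$ times
$$\sum_{\mathfrak m>Z}\alpha(a,b,\ell)\sum_{(d,b\ell)=1}g_p(ab^2\ell_0d)\,\omega_{bd}(f;\ell^2).\tag{5.5}$$
The bounds we give for (5.5) also hold for its derivatives in $p/P$. The decay of $h$ makes the dependence on $t_f$ harmless.

For $q_f\le U^{2/3}$, sum over $a$ using (1.1), and then use (2.3) and (5.1). This bounds (5.5) by $U^{-1}q_f^{-1}Z^{-1/8}$. By (4.3), these forms contribute $O(KZ^{-1/8})$.

For $q_f=q>U^{2/3}$, the bound (4.3) is $O(KqU^{1/3})$. Nonzero terms have $q\le bd\le2U/(ab\ell_0)$. Taking absolute values, these forms contribute
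$$\ll KU^{1/3}\sum_{\mathfrak m>Z}\frac1{a^2b^4\ell_0^2\ell^{1-2\theta-\epsilon}}\ll KU^{1/3}Z^{-4/7}=KU^{-1/42}.$$
Here we used that the series still converges after multiplication by $\mathfrak m^{4/7}$.

*Step 2: the two trace formulas.* For $\mathfrak m\le Z$ apply (2.1). There is no diagonal term. In the Kloosterman term, detect $(d,b\ell)=1$ by Möbius inversion. Write $d=ed'$ with $e\mid b\ell$, and put $N=c/d'$. The sum over $d$ and $c$ becomes
$$\sum_{e\mid b\ell}\mu(e)\sum_{be\mid N}\ \sum_{N\mid c}g_p\Big(\frac{ab^2\ell_0ec}N\Big)\frac{S(\ell^2,p;c)}cH\Big(\frac{4\pi\ell\sqrt p}c\Big).$$
Put $H_s(x)=x^sH(x)$. By Mellin inversion, this equals
$$\int_{(-2)}\frac{\widetilde g_p(s)}{(4\pi\sqrt p\,ab^2\ell_0\ell)^s}\sum_{e\mid b\ell}\frac{\mu(e)}{e^s}\sum_{be\mid N}N^s\sum_{N\mid c}\frac{S(\ell^2,p;c)}cH_s\Big(\frac{4\pi\ell\sqrt p}c\Big)\frac{ds}{2\pi i}.$$
By Proposition 3.1, everything converges absolutely and $H_s$ is admissible in (2.2).

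We replace the inner sum by the right side of (2.2) for every $N$. This is exact unless $p\mid N$. For such $N$, both expressions are $O(N^\epsilon(\ell^2p)^{1/8})$, up to a power of $|s|$. This follows from the trivial bound for Kloosterman sums, and from (2.3) and (F4). Since $\sum_{p\mid N}N^{-2+\epsilon}\ll P^{-2+\epsilon}$, the total error is $O(U^{-1})$.

The cuspidal part is now
$$\sum_{f\in\mathcal N}\sum_p\frac{\lambda_f(p)\log p}{\sqrt p}\int_{(-2)}\widetilde g_p(s)\,p^{-s/2}\kappa_f^Z(s)\frac{ds}{2\pi i}.\tag{5.6}$$
Note that $\widetilde g_p(s)p^{-s/2}=U^{s-1}P^{-s/2}v_s(p/P)$, where $v_s$ and its derivatives decay rapidly in $\Im s$.

*Step 3: the continuous spectrum.* If $\chi\ne1$, the sum over $p$ is $O(P^{3/8}(Pr(2+|t|))^\epsilon)$ by (F1).

If $\chi=1$, we use the integral over $t$, as in [BCL]. In the terms containing $p^{\pm it}$, move the contour to $\Im t=\pm\frac1{20}$. By (F1) and Lemma 2.1, the weight is holomorphic in this strip and still satisfies (2.3). The sum over $p$ is then trivially $O(P^{9/20})$.

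So the Eisenstein term of level $N$, summed over $p$, is
$$\ll P^{9/20}\ell^{2\theta+\epsilon}N^{-1+\epsilon}\mathfrak r(N)$$
times the integral of $(2+|t|)^\epsilon$ against the modulus of the spectral test function.

In (2.1) that function is $h$, and $N\le2U$. In (2.2) we first move to $\sigma=-2\epsilon$. The sum over $N$ still converges there, and so does the integral over $t$, by Proposition 3.1. In both cases the total is $O(U^{-1}P_1^{9/20})=O(U^{-0.09})$.

*Step 4: the dual cusp forms.* For $C_f>U^{2/3}$ we stay on the line $\sigma=-2$. There $f$ occurs in (5.6) with weight
$$\ll(UC_f)^{-1}(KZ/C_f)^2.$$
Summing (4.3) over $q$ shows that these forms contribute $O(K^3Z^2U^{-4/3})=O(K^3U^{-1/12})$.

For the other forms we move to $\sigma=-\frac1{16}$, where the weight is
$$\ll(UC_f)^{-1}(K/C_f)^{1/16}.$$
Let $Y\le Y'\le U^{2/3}$. Since $Y^{100}\le P_1$, the bound (4.4) shows that the forms with $C_f\asymp Y'$ contribute
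$$\ll\Big(\frac K{Y'}\Big)^{17/16}\Big(\frac{Y'}Y\Big)^{100/97}+\Big(\frac K{Y'}\Big)^{1/16}\frac{Y'P_1^{1/6}}U\ll\frac KY+KU^{-1/24}.$$

For $C_f\le Y$, replace $\kappa_f^Z$ by $\kappa_f^\infty$. By (5.2) and (4.4), this costs $O(K^{17/16}Z^{-1/16})$. Then move to $\sigma=\frac12$; by (5.3) we cross no pole.

Every error term above is a negative power of $U$. ∎

## 6. Proof of Theorem 1.4

We first bound the measures $\nu_f$. Their Laplace transforms are
$$\widehat\nu_f(w)=\int e^{-wv}d\nu_f(v)=C_f^{-w/\mathcal L}\,\frac{\zeta(1+w/\mathcal L)A_f(1+w/\mathcal L)}{\mathcal L\,A_f(1)}.$$

**Lemma 6.1.** *If $\log C_f\le\mathcal L$ and $\frac12\le w\le1$, then $\widehat\nu_f(w)\asymp1$. Consequently $\nu_f([0,V])\ll e^V$ for all $V$, and $\nu_f([0,V_1])\gg1$ for some absolute $V_1$.*

*Proof.* Put $\sigma_1=1+1/\log C_f$. It suffices to show that $A_f'/A_f\ll\log C_f$ on $[1,\sigma_1]$. On this interval the Hadamard factorization gives
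$$\frac{A_f'}{A_f}(\sigma)=\sum_{L(\rho,\mathrm{Ad}f)=0}\Re\frac1{\sigma-\rho}+O(\log C_f).$$
The function $\zeta A_f$ is decreasing on $(1,\infty)$, so
$$\frac{A_f'}{A_f}(\sigma_1)\le-\frac{\zeta'}\zeta(\sigma_1)\ll\log C_f.$$
The sum over $\rho$ has positive terms, and is therefore $O(\log C_f)$ at $\sigma_1$. By (F3) we have $|\sigma-\rho|\gg|\sigma_1-\rho|$, so the same bound holds on $[1,\sigma_1]$.

The last assertion follows from $\nu_f([0,V])\ge\widehat\nu_f(1)-e^{-V/2}\widehat\nu_f(\frac12)$. ∎

*Proof of Theorem 1.4.* Decompose $\Sigma$ smoothly into $O(\mathcal L^2)$ dyadic pieces. Apply Proposition 5.2 to each, with the same $Y=Q^{0.012}$. This choice is allowed because $Q\ll U\ll Q^{11/10}$.

Add the main terms back together, move to $\sigma=1-1/\mathcal L$, and put $s=1-w/\mathcal L$. By (5.3),
$$\Sigma=\sum_{C_f\le Y}\frac1{\mathcal L}\sum_p\frac{\lambda_f(p)\log p}{p^{1+i\tau}}\,F_f\Big(\frac{\log p}{\mathcal L}\Big)+o(1),$$
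where
$$F_f(y)=\int_{(1)}\mathcal J_f\Big(1-\frac w{\mathcal L}\Big)\widehat\nu_f(w)\,e^{wy/2}\int G(x,y)e^{-wx}dx\,\frac{dw}{2\pi i}.$$
The function $F_f$ is supported in $[\frac54,3]$, and the inner integral decays rapidly in $\Im w$. On the line of integration, $|\widehat\nu_f(w)|\le\widehat\nu_f(1)\ll1$. By Cauchy's estimate,
$$\mathcal J_f(1-w/\mathcal L)=\mathcal J_f(1)+O(|w|^{O(1)}/\mathcal L).$$
So (5.4) and Laplace inversion give
$$F_f(y)=-\tfrac12h_0\mathfrak S\int G\Big(\frac y2-v,y\Big)d\nu_f(v)+O(1/\mathcal L).\tag{6.1}$$
This holds in every $C^k$ norm, uniformly in $f$, and the main term is bounded in these norms.

By the explicit formula for $L(s,f)$,
$$\frac1{\mathcal L}\sum_p\frac{\lambda_f(p)\log p}{p^{1+i\tau}}F_f\Big(\frac{\log p}{\mathcal L}\Big)=-\sum_\rho\int F_f(y)e^{yz_\rho}dy+O(Q^{-1/3}).$$
The error accounts for prime powers and gamma factors. It remains $o(1)$ after summing over the $O(Y^{2+\epsilon})$ forms.

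Integration by parts gives
$$\int F_f(y)e^{yz}dy\ll_Ae^{\frac54\Re z}(1+|z|)^{-A}\qquad(\Re z\le0).\tag{6.2}$$
The error term of (6.1) satisfies the same bound with an extra factor $1/\mathcal L$. By Corollary 4.3, $\Sigma$ is bounded and
$$\Sigma=\tfrac12h_0\mathfrak S\sum_{C_f\le Y}\sum_\rho\iint G\Big(\frac y2-v,y\Big)e^{yz_\rho}\,dy\,d\nu_f(v)+o(1).$$

Substitute $y=2(x+v)$. Then $y/x>2$, so $\xi(y/x)=1$. The integrand vanishes unless $v<0.011$, so the condition $C_f\le Y$ can be dropped. Lemma 2.3 now gives (1.2). ∎

By (6.2) and Corollary 4.3, we also have the following, uniformly in $Q$:
$$\text{the zeros with }|z_\rho|>R\text{ contribute }O(1/R)\text{ to (1.2).}\tag{6.3}$$
In particular, we may restrict (1.2) to zeros with $\beta\ge\frac12$ and $|\gamma-\tau|\le1$. We do so from now on.

## 7. Proof of Theorem 1.2

*Proof of (1).* Fix $R$. If a form occurring in (1.2) has a zero with $|z_\rho|\le R$, then $|1+i\tau-\rho|\log C_f\le R$. Since $\tau\notin\mathcal E$, the form lies in a finite set that does not depend on $Q$. None of these finitely many $L$-functions vanishes at $1+i\tau$. So for large $Q$ there are no zeros with $|z_\rho|\le R$. Apply (6.3), and let $R\to\infty$. ∎

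*Proof of (3).* Fix $A$ and $T$. By (F5), there are $O_{A,T}(1)$ pairs $(f,\rho)$ with
$$2^k\le\log C_f<2^{k+1},\qquad\beta\ge1-A2^{-k},\qquad|\gamma|\le T+1.$$
Let $\mathcal I_k$ be the union of the intervals of radius $A2^{-k}$ about their ordinates.

Suppose $|\tau|\le T$ and the lower limit defining $\mathcal E$ is less than $A$. Then $\tau$ lies in infinitely many $\mathcal I_k$. Since $\sum_k2^{-kd}<\infty$ for every $d>0$, the set of such $\tau$ has dimension zero. The set $\mathcal E$ is a countable union of sets of this kind. ∎

*Proof of (4).* Only forms with $C_f\le Q^{0.55\delta}$ occur in (1.2). For large $Q$, (F3) shows that their zeros satisfy $\Re z_\rho\le-c/\delta$. By (F5), only $O(e^{B\delta\lambda})$ of these zeros have $\Re z_\rho\ge-\lambda$. By Lemma 6.1, each contributes $O(\|\widehat\phi\|_\infty e^{2\Re z_\rho})$.

For $\delta\le1/B$ the total is $O(\|\widehat\phi\|_\infty e^{-c/\delta})$, with an absolute constant. Decreasing $c$ and $\delta_0$ absorbs this constant. ∎

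*Proof of (2).* Let $\tau\in\mathcal E$. Suppose, for a contradiction, that the prediction holds for all support in $(-2-2\kappa_0,2+2\kappa_0)$. We may assume that $\kappa_0<\min(\frac1{100},\frac1{2B})$. Choose forms $f_k$ and zeros $\rho_k$ such that
$$\mathcal L_k=\log C_{f_k}\to\infty,\qquad|1+i\tau-\rho_k|\,\mathcal L_k\le A.$$

*The scaling limit.* Form $\nu_f$ and $z_\rho$ with $\mathcal L=\mathcal L_k$. Define positive measures on $[0,\infty)\times\mathbb C$ by
$$\mathcal M_k=\sum_f\sum_\rho\nu_f\otimes(\delta_{z_\rho}+\delta_{\overline{z_\rho}}).$$
By (F5), the part of $\mathcal M_k$ with $v\le V$ and $\Re z\ge-\lambda$ comes from $O(e^{BV\lambda})$ pairs $(f,\rho)$. By Lemma 6.1 and rescaling, each pair has mass $O_V(1)$ there. So a subsequence converges vaguely to a positive measure $\mathcal M$.

On $\{v<V\}$, the measure $\mathcal M$ is carried by a discrete set of values of $z$. This set has $O(e^{BV\lambda})$ elements with $\Re z>-\lambda$, and it does not contain $0$, by (F3).

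The measure $\nu_{f_k}$ is supported on $v\ge1$. By Lemma 6.1, $\mathcal M_k$ has mass $\gg1$ on the compact set $[1,V_1]\times\{|z|\le A\}$. Hence
$$\mathcal M(\{v>0\})>0.\tag{7.1}$$

*The limiting identity.* Fix $\vartheta>0$, and let $\widehat\phi$ be supported in $2<|y|<2+2\kappa_0$. Apply Theorem 1.4 with $\log Q=\vartheta\mathcal L_k$, and rescale the variables. Our assumption gives
$$\int\Big(\int\Psi\Big(\frac x\vartheta\Big)\widehat\phi\Big(2+\frac{2v}x\Big)e^{2(x+v)z}\frac{dx}x\Big)d\mathcal M_k(v,z)\longrightarrow0.$$
The inner integral vanishes for $v>\frac{11}{10}\vartheta\kappa_0$, and it is $O(e^{2\vartheta\Re z}(1+|z|)^{-1})$. Since $B\kappa_0<\frac12$, the tails in $z$ are uniformly small. So the same integral against $\mathcal M$ is zero, and it converges absolutely as a double integral.

Substitute $x=v/\kappa$. We obtain
$$\int_0^{\kappa_0}\widehat\phi(2+2\kappa)\,I(\kappa,\vartheta)\frac{d\kappa}\kappa=0,\qquad I(\kappa,\vartheta)=\int\Psi\Big(\frac v{\kappa\vartheta}\Big)e^{2(1+1/\kappa)vz}\,d\mathcal M(v,z).$$
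The function $I$ is continuous in $\kappa$, and $\widehat\phi$ is arbitrary. So $I(\kappa,\vartheta)=0$ for all $0<\kappa<\kappa_0$ and all $\vartheta>0$.

Now fix $V>0$, take $\vartheta=V/\kappa$, and put $R_0=2+2/\kappa_0$. Then
$$\int\Psi(v/V)\,e^{Rvz}\,d\mathcal M(v,z)=0\qquad\text{for all }R>R_0.\tag{7.2}$$
This integral converges absolutely for $R\ge R_0$.

*No cancellation is possible.* Let $\mathfrak n$ be the image of the positive measure $\Psi(v/V)\,d\mathcal M$ under the map $(v,z)\mapsto w=vz$. Multiply (7.2) by $e^{-(R-R_0)s}$, and integrate over $R>R_0$. This gives
$$\int\frac{e^{R_0w}\,d\mathfrak n(w)}{s-w}=0\qquad(\Re s>0).$$

The measure $\mathfrak n$ is supported on a locally finite union of radial segments $[V,\frac{11}{10}V]\,z$, with $z\ne0$. This union is closed and has area zero. Its complement is connected, because it is open and contains every ray from $0$ outside a countable set of directions.

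By analytic continuation, the Cauchy transform of the finite measure $e^{R_0w}d\mathfrak n(w)$ vanishes almost everywhere. Applying $\partial/\partial\bar s$ in the sense of distributions shows that $\mathfrak n=0$.

Since $\mathcal M$ and $\Psi$ are nonnegative, $\mathcal M$ gives no mass to the set where $\Psi(v/V)>0$. This holds for every $V>0$, which contradicts (7.1). ∎
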